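# Exact Perturbation Bounds for Singular Subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Zhang bounded the rotations of the left and right singular subspaces of a perturbed matrix separately, in terms of four block parameters $\alpha,\beta,z_{12},z_{21}$. We compute the worst-case rotation exactly when $\alpha^2>\beta^2+z_{12}^2$, a condition that holds whenever their spectral bound for the right subspace is non-trivial. The result covers the spectral norm, the Frobenius norm and all Schatten norms between them, and it places no restriction on $z_{21}$. In this range the singular value decomposition is exactly minimax.

For larger perturbations we find the exact threshold at which the subspace can be lost completely, and below it we determine the tangent of the worst-case angle within a factor of two. The spectral worst case is found exactly for all parameter values when the rank is one or $\beta=0$.

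## 1. Introduction

Spectral methods estimate a low-dimensional structure by the leading singular vectors of a noisy matrix. They are standard in matrix denoising, clustering, community detection and canonical correlation analysis. Their accuracy depends on how far a perturbation can rotate a singular subspace.

The classical answers are the $\sin\Theta$ theorems of Davis and Kahan (1970) and Wedin (1972). Wedin's theorem gives a single bound for both sides of the matrix. Cai and Zhang (2018) obtained separate bounds for the two sides. For small perturbations they matched these with minimax lower bounds, up to a factor $8\sqrt{10}$.

Several refinements followed. Lyu and Wang (2020) derived one-sided bounds from an exact formula for $\sin\Theta$. Luo, Han and Zhang (2021) gave two-sided Schatten-norm bounds for low-rank matrices. Li, Truhar and Zhang (2024) extended Stewart's theorem to unitarily invariant norms. For self-adjoint operators, sharp spectral-norm bounds are due to Motovilov and Selin (2006) and Albeverio and Motovilov (2012). Baranov and Motovilov (2026) recently studied other norms in that setting.

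These results do not identify the worst case in the one-sided problem. The sharp self-adjoint theorems see only the larger of the two off-diagonal blocks. The one-sided bounds can overestimate the rotation by an arbitrarily large factor. This paper makes three contributions.

1. *Exact upper bound.* If $\alpha^2>\beta^2+z_{12}^2$, the worst case is that of an explicit $2\times2$ matrix, in every Schatten-$q$ norm with $2\le q\le\infty$.

2. *Exact minimax risk.* Under the same condition, no estimator improves on the singular value decomposition (SVD), even by a constant factor.

3. *Large perturbations.* We find the necessary and sufficient condition for the worst-case angle to stay below $\pi/2$, and we determine its tangent within a factor of two under that condition. The $2\times2$ formula holds for all parameters in rank one. An exact solution for $\beta=0$ shows that it can fail in higher rank.

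Section 2 presents the exact bounds and compares them with earlier ones. Section 3 treats large perturbations, and Section 4 describes what remains open. All proofs are in Section 5.

## 2. Exact Perturbation Bounds for Singular Subspaces

### 2.1. Notation and Definitions

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_q$ for the Schatten-$q$ norm. Thus $\|\cdot\|=\|\cdot\|_\infty$ is the spectral norm and $\|\cdot\|_2$ is the Frobenius norm. Also $y_+=\max(y,0)$.

Let $X,Z\in\mathbb R^{p_1\times p_2}$, $\hat X=X+Z$ and $1\le r<p_1\wedge p_2$. Let $U,V$ and $\hat U,\hat V$ hold the leading $r$ singular vectors of $X$ and $\hat X$. In case of ties any choice is allowed. The diagonal matrix of principal angles between $V$ and $\hat V$ is $\Theta(V,\hat V)$. In the bases $[U\ U_\perp]$ and $[V\ V_\perp]$, the matrix $\hat X$ becomes

$$M=\begin{bmatrix}A&B\\ C&D\end{bmatrix},\qquad B=U^\top ZV_\perp,\quad C=U_\perp^\top ZV.$$

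Following Cai and Zhang, let $\mathcal F$ be the class of pairs $(X,Z)$ with

$$\sigma_{\min}(A)\ge\alpha,\qquad \|D\|\le\beta,\qquad \|B\|\le z_{12},\qquad \|C\|\le z_{21}. \tag{1}$$

Every $M$ satisfying (1) occurs, with $X=\alpha UV^\top$. We assume $\alpha>\beta\ge0$, since otherwise a diagonal $M$ already gives a right angle. Put

$$\delta=\alpha^2-\beta^2 .$$

All results are stated for $V$. Those for $U$ follow by transposition, which exchanges $z_{12}$ and $z_{21}$.

Theorem 1 of Cai and Zhang states that if $\delta>z_{12}^2\wedge z_{21}^2$, then for $q\in\{2,\infty\}$,

$$\|\sin\Theta(V,\hat V)\|_q\le\frac{\alpha\|B\|_q+\beta\|C\|_q}{\delta-z_{12}^2\wedge z_{21}^2}\wedge r^{1/q}. \tag{2}$$

Our bounds are expressed through one angle. For $b,c\ge0$ let

$$\xi_*=\frac{\sqrt{\delta(b^2+\beta^2)}-\alpha b}{\beta}\qquad(\xi_*=0\text{ if }\beta=0),$$

and let $\xi$ be the point of $[-c,c]$ nearest to $\xi_*$. Define $\theta_*(b,c)\in[0,\pi/2)$ by

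$$\cot 2\theta_*(b,c)=\frac{\delta+\xi^2-b^2}{2(\alpha b+\beta\xi)}. \tag{3}$$

The denominator is nonnegative. It can vanish only when $b=0$, and in that event $\theta_*=0$. The leading right singular vector of

$$N(b,c)=\begin{bmatrix}\alpha&b\\ \xi&\beta\end{bmatrix}$$

is $(\cos\theta_*,\sin\theta_*)$.

### 2.2. Perturbation Upper Bounds and Lower Bounds

**Theorem 1 (Exact perturbation bound).** *Let $(X,Z)\in\mathcal F$ and $2\le q\le\infty$. If $\alpha^2>\beta^2+z_{12}^2$, then all principal angles are less than $\pi/4$, and*

$$\|\sin\Theta(V,\hat V)\|_q\le r^{1/q}\sin\theta_*\!\left(\frac{\|B\|_q}{r^{1/q}},\frac{\|C\|_q}{r^{1/q}}\right). \tag{4}$$

*Moreover,*

$$\|\tan\Theta(V,\hat V)\|_q\le\frac{\alpha\|B\|_q+\beta\|C\|_q}{\alpha^2-\beta^2}. \tag{5}$$

**Remark 1.** In the spectral norm, (4) reads $\|\Theta(V,\hat V)\|\le\theta_*(z_{12},z_{21})$. With $\xi_*$ evaluated at $b=z_{12}$, formula (3) gives

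$$\tan2\theta_*=\frac{2(\alpha z_{12}+\beta z_{21})}{\alpha^2-\beta^2+z_{21}^2-z_{12}^2}\quad\text{if }z_{21}\le\xi_*,$$

$$\tan\theta_*=\frac{z_{12}+\sqrt{z_{12}^2+\beta^2}}{\alpha+\sqrt{\alpha^2-\beta^2}}\quad\text{if }z_{21}\ge\xi_*.$$

So the effect of $z_{21}$ on the right subspace saturates. The last expression bounds $\|\tan\Theta(V,\hat V)\|$ however large $C$ is.

For the lower bound, fix $0\le b\le z_{12}$ and $0\le c\le z_{21}$. Let $\mathcal G_q$ consist of the pairs in $\mathcal F$ with $\|B\|_q\le r^{1/q}b$ and $\|C\|_q\le r^{1/q}c$. The cases $q=\infty$ and $q=2$ give the two classes studied by Cai and Zhang.

**Theorem 2 (Exact minimax risk).** *Let $2r\le p_1\wedge p_2$ and $2\le q\le\infty$. If $\alpha^2>\beta^2+z_{12}^2$, then*

$$\inf_{\tilde V}\sup_{\mathcal G_q}\|\sin\Theta(V,\tilde V)\|_q=\sup_{\mathcal G_q}\|\sin\Theta(V,\hat V)\|_q=r^{1/q}\sin\theta_*(b,c),$$

*where the infimum is over all estimators based on $\hat X$. If $\alpha^2\le\beta^2+z_{12}^2$, then*

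$$\inf_{\tilde V}\sup_{\mathcal F}\|\sin\Theta(V,\tilde V)\|\ge1/\sqrt2 .$$

Thus the hypothesis of Theorem 1 is exactly the condition under which some estimator keeps the worst-case angle below $\pi/4$.

### 2.3. Comparisons with Earlier Bounds

The spectral bound in (2) is less than one only if $\alpha z_{12}<\delta$, which implies $z_{12}^2<\delta$. Hence Theorem 1 gives the exact answer wherever that bound is informative. Theorem 2 removes the factor $8\sqrt{10}$ from the matching lower bound of Cai and Zhang, and also removes their assumption $\delta>z_{12}^2+z_{21}^2$.

A stronger benchmark than (2) follows from Wedin's argument; compare Lyu and Wang (2020) and Li, Truhar and Zhang (2024). Let $\hat\Sigma_1$ hold the leading $r$ singular values of $\hat X$, which are at least $\alpha$. We have

$$\hat\Sigma_1\hat V^\top V_\perp=\hat U^\top UB+\hat U^\top U_\perp D .$$

Therefore $\alpha\|\sin\Theta(V,\hat V)\|_q\le\|B\|_q+\beta\|\sin\Theta(U,\hat U)\|_q$. Combining this with its transpose gives, with no condition on $B$ or $C$,

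$$\|\sin\Theta(V,\hat V)\|_q\le(\alpha\|B\|_q+\beta\|C\|_q)/\delta. \tag{6}$$

We claim no novelty for (6). Inequality (5) replaces its sine by a tangent, and (4) can improve it by an unbounded factor. For example, take $z_{12}=0$ and $z_{21}\ge\delta/\beta$ with $\beta>0$. The spectral bounds (2) and (6) are then trivial, whereas Theorem 1 gives $\|\tan\Theta\|\le\beta/\alpha$.

The theorem of Motovilov and Selin (2006) applies to the symmetric dilation of $M$ when $z_{12}^2\vee z_{21}^2<\delta$. It gives the angle $\theta_*(z,z)$ with $z=z_{12}\vee z_{21}$. Thus the spectral case of (4) with $z_{12}=z_{21}$ is theirs.

Theorem 1 also gives something new for symmetric $M$. After a shift, it applies whenever the spectrum of $D$ lies in a finite gap of that of $A$. With $d=\alpha-\beta$, inequality (5) becomes

$$\|\tan\Theta\|_q\le\|B\|_q/d\qquad(2\le q\le\infty,\ \|B\|^2<\delta).$$

Baranov and Motovilov (2026, Corollary 2) prove this for operators with an extra factor $\sqrt2$, assuming $\|B\|<d$. Since $d^2\le\delta$, the factor is unnecessary for real symmetric matrices.

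## 3. Large Perturbations

We now allow all values of the parameters and study

$$T=\sup_{\mathcal F}\|\tan\Theta(V,\hat V)\|\in[0,\infty].$$

Put $\kappa(z)=\beta+\sqrt{z^2-\delta}$ if $z^2\ge\delta$, and $\kappa(z)=0$ otherwise. The relevant condition is

$$\kappa(z_{12})\,\kappa(z_{21})<\alpha^2. \tag{7}$$

**Theorem 3 (The whole parameter range).** *Write $\theta_*=\theta_*(z_{12},z_{21})$ and $\kappa=\kappa(z_{12})$.*

1. *If $r=1$ or $z_{12}^2<\delta$, then $T=\tan\theta_*$.*

2. *If $z_{12}^2\ge\delta$ and (7) holds, then $\tan\theta_*\le T\le2\tan\theta_*$. More precisely,*

$$T^2\le\max\left\{1+\frac{\kappa(\kappa-\beta)}{\alpha^2},\ \ \frac{2\kappa^2}{\alpha^2}-\Big(1\wedge\frac{\beta\kappa}{\alpha^2}\Big)\right\}. \tag{8}$$

3. *If $r\ge2$ and (7) fails, then $T=\infty$.*

**Remark 2.** Condition (7) is strictly weaker than the hypothesis of (2). For $z_{12}=z_{21}=z$ it reads $z^2<2\alpha(\alpha-\beta)$. This is the self-adjoint threshold of Kostrykin, Makarov and Motovilov (2005), and Albeverio and Motovilov (2012) bound the angle up to that threshold.

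It is natural to conjecture that $T=\tan\theta_*$ whenever (7) holds. The next theorem solves the case $\beta=0$ completely and disproves this conjecture.

**Theorem 4 (Exact bound for $\beta=0$).** *Let $r\ge2$ and $\beta=0$, and assume (7). Write $b=z_{12}$ and $c=z_{21}$. If $(b^2-\alpha^2)c^2\le2\alpha^4$, then $T=\tan\theta_*=b/\alpha$. Otherwise*

$$T^2=2+\frac1{c^4}\left(\sqrt{(b^2-c^2)(\alpha^2+c^2)}-\sqrt{\alpha^2(b^2+c^2)-b^2c^2}\right)^2>\frac{b^2}{\alpha^2}.$$

For example, $(\alpha,b,c)=(1,3,1)$ gives $T^2=11$, while $\tan^2\theta_*=9$. Taking $c=\alpha$ and $b\to\infty$ shows that the factor 2 in Theorem 3 cannot be replaced by any constant below $\sqrt2$.

## 4. Discussions

Two questions remain open. First, in Part 2 of Theorem 3 with $r\ge2$ and $\beta>0$, we have not found $T$ exactly. The best constant there lies in $[\sqrt2,2]$. Second, when $r\ge2$ and $z_{12}^2\ge\delta$, we do not know the exact Frobenius worst case, although (6) still improves on (2).

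The bound (4) does not extend to the nuclear norm. Take $\alpha=1$, $r=2$, and the direct sum of

$$\begin{bmatrix}1&2\beta\\0&\beta\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}1&0\\0.4&\beta\end{bmatrix}.$$

As $\beta\to0$, we have $\|\sin\Theta\|_1/\beta\to2+0.4/1.16>2.34$. On the other hand, $2\sin\theta_*(\beta,0.2)/\beta\to2.4/1.04<2.31$.

## 5. Proofs

We work in the coordinates of $M$ and split vectors after the $r$th entry. Let $\theta_1,\dots,\theta_r$ be the principal angles between $V$ and $\hat V$. By the CS decomposition, there are orthonormal vectors $x_j\in\mathbb R^r$, and orthonormal vectors $y_j\in\mathbb R^{p_2-r}$ for those $j$ with $\theta_j>0$, such that

$$v_j=(x_j\cos\theta_j,\ y_j\sin\theta_j)\in\operatorname{col}\hat V,\qquad w_j=(-x_j\sin\theta_j,\ y_j\cos\theta_j)\in\operatorname{col}\hat V_\perp .$$

Set $y_j=0$ if $\theta_j=0$. Note that $Mv_j\perp Mw_j$ and $|Mv_j|\ge|Mw_j|$.

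Testing on these vectors is the method of Albeverio and Motovilov (2012) and Motovilov (2016). The reflection in Lemma 2 goes back to the $\sin2\Theta$ theorem of Davis and Kahan (1970).

### 5.1. Proofs of the Exact Perturbation Bounds

The passage from single angles to norms rests on the concavity of

$$G(\theta,b,c)=\alpha\cos2\theta+b\sin2\theta-\sqrt{\delta+(\beta|\cos2\theta|-c\sin2\theta)_+^2},\qquad 0\le\theta\le\pi/2 .$$

**Lemma 1.**

1. *$G$ is nondecreasing in $b$ and $c$, vanishes at $\theta=0$, and is jointly concave as a function of $(\sin^2\theta,b^2,c^2)$.*
2. *$G(\theta,b,c)\ge0$ if and only if $\theta\le\theta_*(b,c)$. In particular, $\theta_*$ is nondecreasing in both arguments.*
3. *$\tan\theta_*(b,c)\le(\alpha b+\beta c)/\delta$.*

*Proof.* For Part 1, only concavity needs an argument. Let $s=\sin^2\theta$, so that $\cos2\theta=1-2s$. The function $b\sin2\theta=2\sqrt{b^2\cdot s(1-s)}$ is twice the geometric mean of two nonnegative concave functions of $(s,b^2)$, so it is concave. The same holds for $c\sin2\theta$. Hence $\beta|\cos2\theta|-c\sin2\theta$ is convex. Finally, $y\mapsto(\delta+y_+^2)^{1/2}$ is convex and nondecreasing.

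For Part 2, define

$$h(y)=\frac{\delta+y^2-b^2}{2(\alpha b+\beta y)}\qquad\text{on the set }\{y:\alpha b+\beta y>0\}.$$

If $\beta>0$, then $h'(y)$ has the sign of $(\alpha b+\beta y)^2-\delta(b^2+\beta^2)$. If $\beta=0$, it has the sign of $y$. So $h$ decreases up to $\xi_*$ and increases afterwards. Consequently

$$h(y)\ge\cot2\theta_*(b,c)\qquad\text{whenever }|y|\le c\text{ and }\alpha b+\beta y>0. \tag{9}$$

For $0<\theta<\pi/2$ and every $y$, expansion gives

$$\begin{aligned}&(\alpha\cos2\theta+b\sin2\theta)^2-(\beta\cos2\theta-y\sin2\theta)^2-\delta\\&\qquad=\sin^22\theta\,\big\{2(\alpha b+\beta y)\cot2\theta-(\delta+y^2-b^2)\big\}.\end{aligned} \tag{10}$$

Also, $(\beta|\cos2\theta|-c\sin2\theta)_+$ is the minimum of $|\beta\cos2\theta-y\sin2\theta|$ over $|y|\le c$. This minimum is attained at the point $y_0\in[-c,c]$ nearest to $\beta\cot2\theta$.

Suppose $G(\theta,b,c)\ge0$ and $\theta>0$. Then $\theta<\pi/2$, $b+\alpha\cot2\theta>0$, and (10) is nonnegative at $y_0$. We check that $\alpha b+\beta y_0>0$.

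- If $\cot2\theta<0$, this follows from $|y_0|\le\beta|\cot2\theta|$ and $|\cot2\theta|<b/\alpha$.
- If $\cot2\theta\ge0$, then $y_0\ge0$. The equality $\alpha b+\beta y_0=0$ would force $b=0$ and make (10) negative.

Thus $\cot2\theta\ge h(y_0)$, and (9) gives $\theta\le\theta_*$.

Conversely, suppose $\theta_*>0$. Then (10) vanishes at $\theta=\theta_*$ and $y=\xi$. Moreover,

$$b+\alpha\cot2\theta_*=\frac{\alpha b^2+2\beta b\xi+\alpha\xi^2+\alpha\delta}{2(\alpha b+\beta\xi)}>0 .$$

Hence $G(\theta_*,b,c)\ge0$. By Part 1, $G\ge0$ on all of $[0,\theta_*]$.

For Part 3, let $N=N(b,c)$. The second row of the eigenvalue equation for $N^\top N$ gives

$$\alpha b+\beta\xi=(\|N\|^2-b^2-\beta^2)\tan\theta_* .$$

Now use $\|N\|^2\ge\alpha^2+b^2$ and $\xi\le c$. ∎

**Lemma 2.** *If $\theta_j\le\pi/4$, then $G(\theta_j,|By_j|,|Cx_j|)\ge0$.*

*Proof.* Drop the index and assume $\theta>0$. Put $a=|Ax|\ge\alpha$, $b=|By|$ and $c=|Cx|$. We have

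$$(x,0)=v\cos\theta-w\sin\theta,\qquad (x\cos2\theta,\ y\sin2\theta)=v\cos\theta+w\sin\theta .$$

Since $Mv\perp Mw$, the images of these two vectors under $M$ have the same length. As $\cos2\theta\ge0$, the triangle inequality in each block gives

$$a^2+c^2\le(a\cos2\theta+b\sin2\theta)^2+(c\cos2\theta+\beta\sin2\theta)^2 .$$

The last square equals $c^2+\beta^2-(\beta\cos2\theta-c\sin2\theta)^2$. With $e=(\beta\cos2\theta-c\sin2\theta)_+\le\beta$, it follows that

$$b\sin2\theta\ge\sqrt{a^2-\beta^2+e^2}-a\cos2\theta .$$

The derivative of the square root with respect to $a$ is at least one. So the right side is nondecreasing in $a$, and we may replace $a$ by $\alpha$. ∎

**Proof of Theorem 1.** If $\theta_j>0$, then

$$\cos2\theta_j\,\big(|Mv_j|^2-|Mw_j|^2\big)=|M(x_j,0)|^2-|M(0,y_j)|^2\ge\delta-z_{12}^2>0 .$$

Hence $\theta_j<\pi/4$. By Lemma 2, $G(\theta_j,b_j,c_j)\ge0$ for all $j$, where $b_j=|By_j|$ and $c_j=|Cx_j|$.

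For $q\ge2$, orthonormality and Jensen's inequality give

$$\|(b_j)\|_{\ell_q}\le\|B\|_q,\qquad \|(c_j)\|_{\ell_q}\le\|C\|_q. \tag{11}$$

Lemma 1 gives $\tan\theta_j\le(\alpha b_j+\beta c_j)/\delta$. Together with (11), this proves (5).

For (4), let $\Phi(s)=r^{-2/q}\|s\|_{\ell_{q/2}}$. This is a norm on $\mathbb R^r$ with $\Phi(1,\dots,1)=1$. By Hölder duality there are weights $\omega_j\ge0$ such that $\sum_j\omega_js_j\le\Phi(s)$ for all $s$, with equality at $s=(\sin^2\theta_j)_j$. In particular $\sum_j\omega_j\le1$.

The set $\{G\ge0\}$ is convex in the coordinates $(\sin^2\theta,b^2,c^2)$ and contains the origin. It therefore contains

$$\sum_j\omega_j\,(\sin^2\theta_j,\ b_j^2,\ c_j^2).$$

The first coordinate of this point is $r^{-2/q}\|\sin\Theta\|_q^2$. By (11), the other two are at most $r^{-2/q}\|B\|_q^2$ and $r^{-2/q}\|C\|_q^2$. Part 2 of Lemma 1 now gives (4). ∎

**Proof of Theorem 2.** The upper bound follows from Theorem 1 and the monotonicity of $\theta_*$.

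For the lower bound, let $\hat X$ be $N(b,c)\otimes I_r$, padded with zeros. Let $X=\alpha UV^\top$ and $Z=\hat X-X$. This pair lies in $\mathcal G_q$, and all principal angles equal $\theta_*=\theta_*(b,c)\le\pi/4$.

The reflections $R_1=2\hat U\hat U^\top-I$ and $R_2=2\hat V\hat V^\top-I$ satisfy $R_1\hat XR_2=\hat X$. So $(R_1XR_2,R_1ZR_2)$ also lies in $\mathcal G_q$ and yields the same observation. Its right subspace is $V'=R_2V$, and $V^\top V'=\cos2\theta_*\,I_r$.

It follows that $\|VV^\top+V'V'^\top\|=1+\cos2\theta_*$. For any $\tilde V$ with $r$ orthonormal columns,

$$\begin{aligned}\|\sin\Theta(V,\tilde V)\|_2^2+\|\sin\Theta(V',\tilde V)\|_2^2&=2r-\operatorname{tr}\big[\tilde V^\top(VV^\top+V'V'^\top)\tilde V\big]\\&\ge2r\sin^2\theta_* .\end{aligned}$$

One of the two terms is therefore at least $r\sin^2\theta_*$. Since $r^{-1/q}\|Y\|_q\ge r^{-1/2}\|Y\|_2$ for every $r\times r$ matrix $Y$, the lower bound follows.

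If $z_{12}^2\ge\delta$, apply the same construction with $b=\sqrt\delta$ and $c=0$, for which $\theta_*=\pi/4$. ∎

### 5.2. Proofs for Large Perturbations

From now on $b=z_{12}$ and $c=z_{21}$. The next lemma is a two-sided analogue of an inequality of Albeverio and Motovilov (2012).

**Lemma 3.** *Let $w=(w',w'')$ and $u=(u',u'')$ be unit vectors, and put $\mu=|w''|$ and $\nu=|u''|$. Suppose that, for some $\lambda\ge0$, we have $Mw=\lambda u$ and $\langle u,M(0,w'')\rangle=\lambda\mu^2$. Then*

$$(\alpha^2-\lambda^2)(1-2\mu^2)\le(b^2-\delta)\mu^2-(\lambda\nu-\beta\mu)^2. \tag{12}$$

*The hypotheses hold for every singular pair of $M$. They also hold for $w=w_j$ with $\theta_j>0$, $\lambda=|Mw_j|$ and some $u\in\operatorname{col}\hat U_\perp$.*

*Proof.* The second hypothesis gives $\langle u',Bw''\rangle\ge\lambda\mu^2-\beta\mu\nu$. The first gives $Aw'=\lambda u'-Bw''$. Therefore

$$\alpha^2(1-\mu^2)\le\lambda^2(1-\nu^2)+b^2\mu^2-2\lambda(\lambda\mu^2-\beta\mu\nu),$$

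which rearranges to (12).

For a singular pair, the second hypothesis follows from $M^\top u=\lambda w$. For $w=w_j$, choose a unit vector $u\in\operatorname{col}\hat U_\perp$ with $Mw_j=\lambda u$. Then use $(0,w'')=\cos\theta_j(v_j\sin\theta_j+w_j\cos\theta_j)$ and $u\perp Mv_j$. ∎

**Lemma 4.** *If (7) holds, then $\sigma_{r+1}(M)<\alpha\le\sigma_r(M)$.*

*Proof.* Interlacing gives $\sigma_r(M)\ge\alpha$ and $\sigma_{r+1}^2(M)\le\beta^2+b^2\wedge c^2$. So we may assume $b^2,c^2\ge\delta$.

By continuity, (7) still holds when $\alpha$ is replaced by a slightly smaller $\alpha'>\beta$. Write $\kappa'(\cdot)$ for the corresponding function. Let $M_\varepsilon$ be $M$ with $B$ and $C$ multiplied by $\varepsilon\in[0,1]$.

Suppose $\alpha'$ is a singular value of $M_\varepsilon$, with singular pair $(u,w)$. Apply Lemma 3 to $M_\varepsilon$ and to its transpose, with $\alpha'$ in place of both $\alpha$ and $\lambda$. This gives

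$$\alpha'\nu\le\kappa'(b)\mu,\qquad \alpha'\mu\le\kappa'(c)\nu .$$

Since $\kappa'(b)\kappa'(c)<\alpha'^2$, we get $\mu=\nu=0$. But then $|Aw'|=\alpha'<\alpha$ with $|w'|=1$, which is impossible.

Hence $\sigma_{r+1}(M_\varepsilon)$ never equals $\alpha'$. It is at most $\beta$ at $\varepsilon=0$, so it is less than $\alpha'$ at $\varepsilon=1$. ∎

**Proof of Theorem 3.** In the examples below, appended identity blocks belong to $A$, and matrices are padded with zeros. The matrix $N\oplus\|N\|I_{r-1}$ with $N=N(b,c)$ shows that $T\ge\tan\theta_*$ in all cases.

*Part 1.* If $b^2<\delta$, use Theorem 1. Now let $r=1$, and let $\theta$ be the principal angle. If $\theta\le\pi/4$, Lemmas 1 and 2 give $\theta\le\theta_*$, so assume $\theta>\pi/4$.

Compress $M$ to a plane containing $U,\hat U$ on the left and a plane containing $V,\hat V$ on the right. This gives a matrix $\begin{bmatrix}a&b_1\\c_1&d\end{bmatrix}$ with $|a|\ge\alpha$, $|d|\le\beta$, $|b_1|\le b$ and $|c_1|\le c$. Its leading right singular vector still makes the angle $\theta$ with the first axis. Its singular values are distinct because $|a|>|d|$.

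Since $\theta>\pi/4$, we have $a^2+c_1^2<b_1^2+d^2$, and hence $|c_1|<|b_1|$. Therefore

$$\cot2\theta=\frac{a^2+c_1^2-b_1^2-d^2}{2|ab_1+c_1d|}\ge\frac{\delta+c_1^2-b_1^2}{2(\alpha|b_1|-\beta|c_1|)}\ge\cot2\theta_*(|b_1|,|c_1|).$$

The first inequality uses that the numerators are negative, and the second is (9). Monotonicity gives $\theta\le\theta_*$.

*Part 2.* Let $\theta$ and $\phi$ be the largest principal angles on the right and on the left. We may assume $\theta>0$. Apply Lemma 3 to the vector $w_j$ with $\theta_j=\theta$. Here $\mu=\cos\theta$ and $\nu\ge\cos\phi$, and $\lambda<\alpha$ by Lemma 4. Inequality (12) excludes $\mu=0$, so $\theta<\pi/2$. By symmetry $\phi<\pi/2$.

Put $R=\cos\phi/\cos\theta$. Dividing (12) by $\mu^2$ gives

$$(\alpha^2-\lambda^2)(\tan^2\theta-1)\le(\kappa-\beta)^2-(\lambda R-\beta)_+^2. \tag{13}$$

For $0\le s\le1$ we have

$$(\kappa-\beta)^2-(\kappa s-\beta)_+^2\le\kappa(\kappa-\beta)(1-s^2).$$

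Indeed, if $\kappa s\ge\beta$, the left side is $\kappa(1-s)\{\kappa(1+s)-2\beta\}$, and $2\beta\ge\beta(1+s)$. If $\kappa s<\beta$, then $\kappa(1-s^2)\ge\kappa-\beta$. Taking $s=\lambda/\alpha$ in (13) shows that

$$\alpha R\ge\kappa\quad\Longrightarrow\quad\tan^2\theta\le1+\kappa(\kappa-\beta)/\alpha^2. \tag{14}$$

Suppose instead that $\alpha R<\kappa$. Then $\sec^2\theta<(\kappa^2/\alpha^2)\sec^2\phi$, and there are two cases.

- If $c^2<\delta$, Theorem 1 for $M^\top$ gives $\sec^2\phi<2$. Hence $\tan^2\theta\le2\kappa^2/\alpha^2-1$.
- If $c^2\ge\delta$, put $\bar\kappa=\kappa(c)$. By (7), $\alpha/R>\alpha^2/\kappa>\bar\kappa$. So (14) for $M^\top$ gives $\sec^2\phi\le2+\bar\kappa(\bar\kappa-\beta)/\alpha^2$. Using $\kappa\bar\kappa<\alpha^2$ twice, we obtain $\tan^2\theta\le2\kappa^2/\alpha^2-\beta\kappa/\alpha^2$.

This proves (8).

To compare (8) with $\theta_*$, let $t=\tan\theta_*(b,0)\le\tan\theta_*$ and $e=\sqrt{b^2-\delta}$. By (3), $t-1/t=e^2/(\alpha b)$. Since $e^2\ge b^2-\alpha^2$, this implies $t\ge b/\alpha$. Therefore

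$$t^2=1+\frac{te^2}{\alpha b}\ge1+\frac{e^2}{\alpha^2}\ge\frac{(\beta+e)^2}{2\alpha^2}=\frac{\kappa^2}{2\alpha^2}.$$

As $t\ge1$, the right side of (8) is at most $\max\{1+2t^2,4t^2\}=4t^2$.

*Part 3.* If (7) fails, choose $k\in[\beta,\kappa(b)]$ and $k'\in[\beta,\kappa(c)]$ with $kk'=\alpha^2$. Put $\rho=k+k'-2\beta>0$ and

$$N_0=\begin{bmatrix}\alpha&\sqrt{\rho k}\\ \sqrt{\rho k'}&-\beta\end{bmatrix}.$$

We have $\rho k=\delta+(k-\beta)^2\le b^2$, and likewise $\rho k'\le c^2$. Also

$$|\det N_0|=\alpha(\rho+\beta),\qquad \|N_0\|_2^2=\alpha^2+(\rho+\beta)^2 .$$

So the singular values of $N_0$ are $\alpha$ and $\rho+\beta\ge2\alpha-\beta>\alpha$.

For $M=N_0\oplus\alpha I_{r-1}$ with $r\ge2$, the leading $r$ right singular vectors can be chosen to include both of those of $N_0$. Their span then contains a vector orthogonal to $V$, so $T=\infty$. (An arbitrarily small increase of $b$ and $c$ removes the tie, since $N_0$ can then be built with a slightly larger $\alpha$.) ∎

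**Proof of Theorem 4.** Scale so that $\alpha=1$. Let $\theta>0$ be the largest principal angle, and put $P=\cos^2\theta$.

*Step 1: the left subspace.* Write $M\hat V_\perp=\hat U_\perp\Lambda$ and $M^\top\hat U_\perp=\hat V_\perp\Lambda^\top$. Split $\hat U_\perp$ into row blocks $U_1,U_2$ and $\hat V_\perp$ into row blocks $V_1,V_2$. Put $Q=U_2^\top U_2$ and $L=\Lambda\Lambda^\top$.

Lemma 4 gives $\|L\|<1$, and interlacing gives $\|L\|\le c^2$. Hence $W=(1+c^2)I-2L$ is positive definite.

Since $D=0$, we have $CV_1=U_2\Lambda$ and $A^\top U_1=V_1\Lambda^\top-C^\top U_2$. Also $V_1^\top V_1\preceq(1-P)I$. It follows that

$$I-Q\preceq U_1^\top AA^\top U_1\preceq(1-P)L-LQ-QL+c^2Q .$$

Define

$$g(\ell)=\frac{1-(1-P)\ell}{1+c^2-2\ell},\qquad Y=Q-g(L).$$

The matrix inequality above says that $WY+YW\succeq0$. Testing on eigenvectors of $Y$ gives $Y\succeq0$, that is, $Q\succeq g(L)$.

*Step 2: the right subspace.* Apply Lemma 3 to the vector $w_j$ with $\theta_j=\theta$. It gives

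$$1-\lambda^2+\lambda^2\nu^2\le(1+b^2-2\lambda^2)P .$$

Write $w_j=\hat V_\perp\eta$ with $|\eta|=1$, and put $L'=\Lambda^\top\Lambda$. Then $\lambda^2=\eta^\top L'\eta$. By Step 1,

$$\lambda^2\nu^2=\eta^\top\Lambda^\top Q\Lambda\eta\ge\eta^\top L'g(L')\eta .$$

So some eigenvalue $\ell$ of $L'$ satisfies $1-\ell+\ell g(\ell)\le(1+b^2-2\ell)P$. Solving for $P$ yields

$$\tan^2\theta\le F(\ell):=\frac{(1+b^2-2\ell)(1+c^2-2\ell)-\ell^2}{(1-\ell)(1+c^2-\ell)}-1. \tag{15}$$

*Step 3: maximization.* If $c=0$, then $\ell=0$ and $F(0)=b^2$. Let $c>0$, and put

$$E=(b^2-c^2)(1+c^2),\qquad \Gamma=b^2+c^2-b^2c^2 .$$

Condition (7) gives $\Gamma>0$. By partial fractions,

$$F(\ell)=2+\frac1{c^2}\left(\frac{E}{1+c^2-\ell}-\frac{\Gamma}{1-\ell}\right).$$

Thus $F'(\ell)$ has the sign of $E-\Gamma\{1+c^2/(1-\ell)\}^2$. This expression decreases strictly to $-\infty$ on $[0,1)$. At $\ell=0$ it equals $c^2(1+c^2)\{(b^2-1)c^2-2\}$.

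If $(b^2-1)c^2\le2$, then $F\le F(0)=b^2=\tan^2\theta_*$. Since $T\ge\tan\theta_*$, this case is proved.

Otherwise $F$ increases strictly on $[0,\ell_0]$, where

$$1-\ell_0=\frac{c^2\sqrt\Gamma}{\sqrt E-\sqrt\Gamma}.$$

Its maximum is $F(\ell_0)=2+(\sqrt E-\sqrt\Gamma)^2/c^4>b^2$.

*Step 4: attainment.* We adapt the three-dimensional examples of Albeverio, Motovilov and Selin (2007). Take $r=2$ and

$$M_\omega=\begin{bmatrix}1&0&b\\0&1&0\\c\cos\omega&c\sin\omega&0\end{bmatrix},\qquad \ell(\omega)=\sigma_3^2(M_\omega).$$

Here $A=I$ and the trailing singular subspaces are one-dimensional. Every inequality in Steps 1 and 2 is therefore an equality, and $\tan^2\theta=F(\ell(\omega))$.

Since $\det M_\omega=-bc\cos\omega$, we have $\ell(\pi/2)=0$ and $\ell(0)>0$. The matrix $M_0$ is the direct sum of $[1]$ and a $2\times2$ matrix. By Lemma 4, its smallest singular value belongs to the $2\times2$ block. So the case $r=1$ of Theorem 3 gives $F(\ell(0))\le b^2=F(0)$.

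As $F$ increases strictly on $[0,\ell_0]$, this forces $\ell(0)>\ell_0$. By continuity, $\ell(\omega)=\ell_0$ for some $\omega$. Appending $I_{r-2}$ gives the result for every $r\ge2$. ∎
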